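\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\wt}{\tilde{w}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\zb}{\bar z}

\begin{document}

\title{Equilibration time and entropy of the Quark-Gluon Plasma for arbitrary composition and net-baryon density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how a Bjorken expanding Quark-Gluon Plasma equilibrates in QCD kinetic theory when the momenta of the primordial partons are large compared to the temperature which they generate. At leading logarithmic accuracy we obtain two-sided bounds on the whole evolution, for any initial spectrum, quark fraction and net-baryon density. If the plasma starts from hard partons alone, the final entropy scales as $E_0^{4/5}\cN^{-1/5}$, where $E_0$ is their energy and $\cN$ their Casimir weighted number. For a narrow spectrum of any composition the coefficient is fixed to $\pm 9\%$. The scaled time at which hydrodynamics sets in and the conversion factor $C_\infty$, both close to one in existing simulations, become explicit and unbounded functions of the initial state.
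\end{abstract}

\maketitle

\textit{Introduction}~--- Hydrodynamic models of heavy-ion collisions need two inputs from the pre-equilibrium stage: the time at which they may be started, and the entropy produced by then~\cite{ST}. Both can be computed in the effective kinetic theory of QCD~\cite{AMY}. Numerical solutions exist for gluons~\cite{KZ}, for the neutral Quark-Gluon Plasma (QGP)~\cite{KM} and, through the work of Du and Schlichting~\cite{DS}, at finite net-baryon density. From seventeen initial conditions at $\lambda=g^2N_c=10$, with final $\mu_B/T\le2.38$, these authors concluded that viscous hydrodynamics applies once $\wt=(e+p)\tau/(4\pi\eta)$ exceeds about one. They wrote the final energy density in the form~\cite{GMS}
\begin{equation}\label{eq:old}
(\tau^{4/3}e)_{\rm eq}=C_\infty\left(4\pi\frac{\eta T_{\rm eff}}{e+p}\right)^{4/9}g_E^{1/9}E_0^{8/9}\;,
\end{equation}
where $E_0=(e\tau)_0$ and $e=g_ET_{\rm eff}^4$, with $g_E=19\pi^2/12$ for three flavors. Their fits gave $0.91\le C_\infty\le1.11$. How the answer depends on a general initial state was left open.

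Analytic results cover only part of the evolution. Baier, Mueller, Schiff and Son (BMSS)~\cite{BMSS} showed that equilibration ends with a stage in which hard gluons cascade into a soft thermal bath. They derived the equations for this stage and solved them while the hard gluons still hold nearly all of the energy. The constant in the equilibration time $\propto\alpha_s^{-13/5}$, and with it the final entropy, remained undetermined~\cite{BMSS2}. The cascade has since been solved for a simplified kernel~\cite{BIM} and studied in a medium with prescribed heating~\cite{BM}. The coupled problem has been treated numerically without expansion~\cite{KL}. With expansion, a weak coupling ``limiting attractor'' which does not scale with $\wt$ was found for gluons by numerical extrapolation~\cite{BKLLP}. Quark production has been included at the level of parametric estimates, and simulations down to $\alpha_s=0.002$ do not yet show the scaling of the last stage~\cite{BDSW}.

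In this letter we follow the last stage to its end, with the complete leading logarithmic kernels of three-flavor QCD and an arbitrary initial state. The main results are Eq.~(\ref{eq:time}) for the time evolution, Eqs.~(\ref{eq:main}) and (\ref{eq:K}), which replace Eq.~(\ref{eq:old}), and Eq.~(\ref{eq:soft}) for arbitrary $\mu_B/T$. As in Ref.~\cite{BMSS}, the reduction of the Boltzmann equation to a cascade and a bath rests on power counting. Our inequalities are exact consequences of the reduced equations, and are proved in the supplemental material.

\medskip
\textit{Effective kinetic description at large scale separation}~--- We consider the Boltzmann equation of Ref.~\cite{DS} for a boost invariant, transversely homogeneous plasma with $N_c=N_f=3$. The expansion removes the longitudinal momenta of the primordial partons long before they lose their energy. Let $dN_a(p)$ be their number per unit rapidity and transverse area during this period, at transverse momentum $p$. The label $a=g$ stands for gluons, and $a=q$ for the sum of all quarks and antiquarks. We assume only that the moments of $dN_a$ of orders $-1/2$ and $3/2$ exist, and define
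\begin{equation}
E_0=\sum_a\int p\,dN_a\;,\qquad \cN=\sum_a\rho_a\int dN_a\;,\qquad Q=\frac{E_0}{\cN}\;,
\end{equation}
with $\rho_g=1$ and $\rho_q=C_F/C_A=4/9$.

For $T\ll Q$ the hard partons are dilute and carry no longitudinal pressure, while the bath is an ideal fluid. It has $\hat q/C_R=\frac12\alpha_sTm_D^2L$, where $L=\ln(Q/T)$ is constant at our accuracy~\cite{ACX} and $m_D^2=6\pi\alpha_s[T^2+\sum_f\mu_f^2/(3\pi^2)]$. The bath then enters the cascade only through a clock $t$, which runs at the rate
\begin{equation}\label{eq:clock}
\frac{dt}{d\tau}=\frac{\alpha_sC_A^{3/2}}{\pi}\sqrt{\frac{\hat q}{C_R}}
=\kappa\,T^{3/2}\Big(1+\sum_f\frac{\mu_f^2}{3\pi^2T^2}\Big)^{1/2}\;,\qquad
\kappa=\frac{9\alpha_s^2\sqrt L}{\sqrt\pi}\;.
\end{equation}
Per unit $t$, a parton $a$ produces daughters $b$ with momentum fraction $z=1-\zb$ at the rate $\cK_{ba}(z)\,dz/\sqrt p$, where~\cite{ACX,MS}
\begin{align}\label{eq:kernels}
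\cK_{gg}&=\frac{(1-z\zb)^{5/2}}{(z\zb)^{3/2}}\;, &
\cK_{qg}&=\frac{z^2+\zb^2}{2}\sqrt{\frac{\rho_q-z\zb}{z\zb}}\;,\nonumber\\
\cK_{gq}&=\rho_q\frac{1+\zb^2}{2z^{3/2}}\sqrt{1+\frac{\rho_qz^2}{\zb}}\;, &
\cK_{qq}(z)&=\cK_{gq}(\zb)\;.
\end{align}

We follow one unit of energy through the cascade, assigning it to each daughter with probability equal to that daughter's momentum fraction. Starting in a parton $(a,p)$, it reaches the bath at a random time $t=\sqrt p\,\Theta_a$. The probability $F_a(t)$ that $\Theta_a\le t$ obeys the backward form of the cascade equation,
\begin{equation}\label{eq:back}
F_a'(t)=\sum_b\int_0^1dz\,z\,\cK_{ba}(z)\left[F_b(t/\sqrt z)-F_a(t)\right]\;.
\end{equation}
The deposited fraction $F$ of $E_0$ and the energy density $e_s$ of the bath satisfy
\begin{equation}\label{eq:bath}
F=\frac1{E_0}\sum_a\int p\,F_a(t/\sqrt p)\,dN_a\;,\qquad d(\tau^{4/3}e_s)=\tau^{1/3}E_0\,dF\;.
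\end{equation}
Equations~(\ref{eq:clock})--(\ref{eq:bath}) extend the BMSS equations to quarks and chemical potentials.

Baryon number can enter in two ways. If hard quarks carry it, as in Ref.~\cite{DS}, then $\Delta n_f\lesssim e/Q$ and $\mu_f/T=O(T/Q)$, so that $\mu_f$ drops out of Eq.~(\ref{eq:clock}) and of the equation of state. A finite $\mu_B/T$ survives the limit if the charge resides in soft matter from the outset. We treat the first case now and return to the second below.

\medskip
\textit{Non-equilibrium evolution of energy and pressure}~--- No closed solution of Eq.~(\ref{eq:back}) is known to us for the kernels~(\ref{eq:kernels}). However, for all $t$,
\begin{equation}\label{eq:Fa}
\frac{\rho_ac\,t^2}{(1+\beta_at)^{5/2}}\le F_a(t)\le\rho_ac\,t^2\;,\qquad \beta_g=\frac65\;,\quad\beta_q=1\;.
\end{equation}
The constant $c=\langle1/\Theta_g\rangle$ is the same for both species, and $2.26\le c\le2.46$. In terms of $x=t\sqrt{c/Q}$, summing over the spectrum gives
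\begin{equation}\label{eq:F}
\frac{x^2}{(1+Bx)^{5/2}}\le F\le x^2\;,\qquad
B=\frac1\cN\sum_a\rho_a\beta_a\int\sqrt{\frac{Q}{cp}}\;dN_a\;.
\end{equation}
From now on $F$ is regarded as a function of $x$, and $X$ denotes a random variable with distribution function $F$. Its mean is $\bar X=E_0^{-1}\sqrt{c/Q}\sum_a\langle\Theta_a\rangle\int p^{3/2}dN_a$, with $\langle\Theta_a\rangle$ given in Tab.~\ref{tab}.

The natural unit of time is
\begin{equation}\label{eq:taustar}
\tau_*=\left[\frac{50000}{27}\,\frac{g_E^3E_0}{(c\kappa^2\cN)^4}\right]^{1/5}
=(0.88\pm0.04)\left[\frac{E_0}{(\alpha_s^4L\,\cN)^4}\right]^{1/5}\;.
\end{equation}
With $u=\sqrt{\tau/\tau_*}$ and $Y=\tau^{4/3}e_s/(E_0\tau_*^{1/3})$, the coupling disappears from the problem,
\begin{equation}\label{eq:sys}
\frac{dx}{du}=v(Y)\;,\qquad dY=u^{2/3}dF(x)\;,\qquad v(Y)=5\Big(\frac{16}{15}Y\Big)^{3/8}\;.
\end{equation}
These equations have exactly one continuous solution $u(x)$ starting from $u=Y=0$ at $x=0$. It is the limit of every solution which starts from a small bath at an early time, as these initial data tend to zero. It is thus the limiting attractor. For all $x$ it satisfies
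\begin{equation}\label{eq:time}
x^{2/5}\le\frac{\tau(x)}{\tau_*}\le x^{2/5}\Big(1+\frac{Bx}{6}\Big)^2\;.
\end{equation}
Given $F$, the iteration in Eq.~(\ref{eq:Phi}) narrows these bounds to any desired accuracy.

Only the bath contributes to the longitudinal pressure, and $Y\le u^{2/3}F$. Equations~(\ref{eq:F}) and (\ref{eq:time}) therefore give
\begin{equation}\label{eq:pL}
\frac{p_L}{e}=\frac13\,\frac{Y}{Y+u^{2/3}(1-F)}\le\frac F3\le\frac13\Big(\frac\tau{\tau_*}\Big)^5\;.
\end{equation}
Hence $p_L/e$ cannot come within $10\%$ of $1/3$ before $0.97\,\tau_*$, whatever the spectrum and composition. Conversely, it does so at a finite multiple of $\tau_*$, which is bounded in terms of $B$ and $\bar X$.

For $\tau\ll\tau_*$ the upper and lower bounds in Eqs.~(\ref{eq:F}) and (\ref{eq:time}) meet, and
\begin{equation}\label{eq:early}
\frac{p_L}{e}\simeq\frac5{16}\Big(\frac\tau{\tau_*}\Big)^5\;,\qquad T\simeq\frac{3c\kappa^2\cN}{20g_E}\,\tau\;.
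\end{equation}
As a check, in pure gauge theory Eq.~(\ref{eq:minus}) gives $c=4.96/2$. With the pure gauge values of $\kappa$ and $g_E$, the second relation is then Eq.~(35) of Ref.~\cite{BMSS}.

\medskip
\textit{From the initial state to hydrodynamics}~--- Integrating Eq.~(\ref{eq:sys}) to late times yields
\begin{equation}\label{eq:main}
(\tau^{4/3}e)_{\rm eq}=K_\infty E_0\,\tau_*^{1/3}\;,\qquad K_\infty=\langle u(X)^{2/3}\rangle\;,
\end{equation}
where, for every spectrum and composition,
\begin{equation}\label{eq:K}
0.97\le\langle X^{2/15}\rangle\le K_\infty\le\bar X^{2/15}\Big(1+\frac{B\bar X}{6}\Big)^{2/3}\;.
\end{equation}
For a narrow spectrum, meaning that all partons have the same momentum, the upper bound is below $1.13$ for gluons and below $1.18$ for any mixture of quarks and gluons. The final entropy, $(\tau s)_{\rm eq}=\frac43g_E^{1/4}(\tau^{4/3}e)_{\rm eq}^{3/4}$, and the chemical potentials follow as
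\begin{equation}\label{eq:entropy}
(\tau s)_{\rm eq}=A\left[\frac{E_0^4}{\alpha_s^4L\,\cN}\right]^{1/5}\;,\qquad
\Big(\frac{\mu_f}{T}\Big)_{\rm eq}=\frac{4g_E}{3}\,\frac{(\tau\Delta n_f)_0}{(\tau s)_{\rm eq}}\;.
\end{equation}
Here $A\propto c^{-1/5}K_\infty^{3/4}$. One always has $A\ge2.48$, and $A\le2.93$ for a narrow spectrum.

Now let the initial state also contain soft matter at nonzero temperature, with arbitrary fixed ratios $\mu_f/T$. The quantities $E_0$, $\cN$ and $\tau_*$ still refer to the hard partons. Equation~(\ref{eq:sys}) holds with $Y(0)=Y_0>0$, and with $v$ multiplied by the ratio of the rate~(\ref{eq:clock}) to its value at $\mu_f=0$ and the same $e_s$. Since $\tau\Delta n_f$ is conserved, $v$ is still a function of $Y$ alone, and it is increasing. It follows that
\begin{equation}\label{eq:soft}
\frac{x^2}{v(Y_\infty)^2}\le\frac{\tau(x)}{\tau_*}\le\frac{x^2}{v(Y_0)^2}\;,\qquad
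\frac{\langle X^{2/3}\rangle}{v(Y_\infty)^{2/3}}\le Y_\infty-Y_0\le\frac{\langle X^{2/3}\rangle}{v(Y_0)^{2/3}}\;,
\end{equation}
where $(\tau^{4/3}e)_{\rm eq}=Y_\infty E_0\tau_*^{1/3}$. These bounds hold for any $\mu_B/T$, and they merge when the soft matter dominates the energy.

\medskip
\textit{Phenomenological consequences}~--- We return to initial states without soft matter, and define $T_*$ by $g_ET_*^4=E_0/\tau_*$. From Eq.~(\ref{eq:taustar}), the expansion parameter is
\begin{equation}
\frac{T_*}{Q}\simeq0.52\,L^{1/5}\Big(\frac{\alpha_s^2\cN}{Q^2}\Big)^{2/5}\;.
\end{equation}
It vanishes as $\alpha_s\to0$ for all initial conditions of Ref.~\cite{DS}, even if the gluon occupancy grows as $1/\alpha_s$. Within the same kinetic theory it also vanishes for dilute initial states at any fixed coupling, including $\lambda=10$.

Comparing Eqs.~(\ref{eq:old}) and (\ref{eq:main}), we find
\begin{equation}\label{eq:C}
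C_\infty=K_\infty\,\wt_*^{4/9}\;,\qquad
\wt_*=\frac{T_*\tau_*}{4\pi\eta/s}\simeq\frac{0.026}{\alpha_s^2\,\eta/s}\sqrt{\frac{Q}{LT_*}}\;.
\end{equation}
By Eq.~(\ref{eq:pL}), hydrodynamics sets in at $\wt\sim\wt_*$. Up to logarithms, $\wt_*$ and $C_\infty$ grow as the powers $1/5$ and $4/45$ of $Q^2/(\alpha_s^2\cN)$, so neither is a constant of the theory. These exponents are implicit in the BMSS estimates. Equation~(\ref{eq:C}) supplies the coefficients and the dependence on the composition.

At given energy, the composition enters $\tau_*$ only through $\cN$. Replacing all gluons by quarks of the same momenta multiplies $\tau_*$ by $(9/4)^{4/5}=1.91$ and the early pressure~(\ref{eq:early}) by $(4/9)^4\simeq1/26$. It multiplies $C_\infty/K_\infty$ by $(9/4)^{4/15}=1.24$. Quarks and antiquarks count alike, so the delay is caused by the quark content and not by the net charge. This agrees with Table~I of Ref.~\cite{DS}, where equal admixtures of valence and of sea quarks give the same $C_\infty$ to within $0.01$. Baryon number stopped at soft momenta acts in the opposite direction, because it provides a bath from the start. Indeed, the upper bound on $\tau(x)$ in Eq.~(\ref{eq:soft}) lies below the lower bound in Eq.~(\ref{eq:time}) for all $x<v(Y_0)^{5/4}$.

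For saturated gluons, $\cN=2c_{\rm lib}Q_s^2/(3\pi^2\alpha_s)$ with liberation coefficient $c_{\rm lib}$, and
\begin{equation}
\tau_*=(4.4\pm0.2)\,c_{\rm lib}^{-3/5}L^{-4/5}(Q/Q_s)^{1/5}\,\alpha_s^{-13/5}Q_s^{-1}\;.
\end{equation}
The free-streaming and hydrodynamic asymptotes of $e(\tau)$ cross at $K_\infty^3\tau_*$. With this as the definition of the equilibration time, the constant left open in Ref.~\cite{BMSS2} is determined for three-flavor QCD within the bounds~(\ref{eq:K}).

The intervals quoted above do not include corrections to the reduced equations. The leading ones are of relative order $1/L$, up to $\ln L$. In addition, a linear analysis shows that the memory of earlier stages fades only as $\tau^{-0.64}$, from which we estimate power corrections of order $(T_*/Q)^{0.16}$. The gluon initial state of Ref.~\cite{DS} with $\xi_0=10$ has $Q/T_*\approx5$. Such states are not asymptotic, and our results neither contradict nor replace the simulations there. Like Ref.~\cite{DS}, we omit plasma instabilities, which can modify the weak coupling limit of full QCD~\cite{KMo}.

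\medskip
\textit{Conclusions \& Outlook}~--- At large scale separation, the equilibration of hard partons in an expanding QGP is governed by the time $\tau_*$, which depends only on their energy and Casimir weighted number. The shape of the spectrum and the remaining dependence on the composition enter the final state through the factor $K_\infty$, which is bounded explicitly. Soft matter with arbitrary $\mu_B/T$ is covered by Eq.~(\ref{eq:soft}). The fitted constant in Eq.~(\ref{eq:old}) is thereby replaced by a calculated function of the initial state. Next-to-leading logarithmic rates and viscous corrections to the bath are the natural steps towards joining this result to the simulations.

\section*{Supplemental material}

\textit{Power counting}~--- We recall why Eqs.~(\ref{eq:clock})--(\ref{eq:bath}) apply~\cite{BMSS,KL}, ignoring logarithms. Let $\varepsilon=T/Q$. Hard partons stop at $\tau\sim\alpha_s^{-2}T^{-1}\varepsilon^{-1/2}$, whereas the bath relaxes in a time $\alpha_s^{-2}T^{-1}$. Viscous corrections are thus $O(\varepsilon^{1/2})$. The same is true of elastic drag and conversion, whose rate is $\alpha_s^2T^2/Q$. Cascade partons with $T\ll p\lesssim Q$ hold a fraction $\sqrt{p/Q}$ of the energy, at angles $\theta^2\sim(T/p)^{3/2}$ from the transverse plane. Their occupancy is small, and their relative contributions to $p_L$, $m_D^2$ and $\hat q$ are at most $O(\varepsilon^{1/2})$. None of these ratios depends separately on $\alpha_s$.

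\medskip
\textit{Moments of the stopping time}~--- The tagged momentum is at least halved at a rate exceeding ${\rm const}/\sqrt p$. Thus $\Theta_a$ is dominated by a geometric series of exponential waiting times, and $m_a(n)=\langle\Theta_a^n\rangle$ is analytic for ${\rm Re}\,n>0$. The Mellin transform of Eq.~(\ref{eq:back}) is
\begin{equation}\label{eq:rec}
n\,m_a(n-1)=\sum_b\int_0^1dz\,z\,\cK_{ba}\left[m_a(n)-z^{n/2}m_b(n)\right]\equiv\sum_bM_{ab}(n)\,m_b(n)\;.
\end{equation}
Recursions of this type are known for in-medium showers~\cite{ACX,AIR} and for exponential functionals of L\'evy processes~\cite{BY}.

Equation~(\ref{eq:rec}) continues $m$ to the left. No pole arises at $n=0$, because $m_a(0)=1$ and the rows of $M(0)$ sum to zero. Since $z\cK_{ga}=\rho_az^{-1/2}[1+O(z)]$ and $z\cK_{qa}=O(z^{1/2})$, the only singularity of $M$ in ${\rm Re}\,n>-3$ is $M_{ag}\simeq-2\rho_a/(n+1)$. The only singularity of $m_a$ in that half plane is therefore $2\rho_ac/(n+2)$, with $c=m_g(-1)$. Along vertical lines $M=O(|n|^{1/2})$, so iterating Eq.~(\ref{eq:rec}) shows that $m$ decays faster than any power. By Mellin inversion $F_a$ is smooth for $t>0$, and
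\begin{equation}\label{eq:small}
F_a'(t)=2\rho_ac\,t\,[1+o(1)]\qquad(t\to0)\;.
\end{equation}

\begin{table}[h]
\begin{tabular}{||c|c|c|c|c|c|c||}
\hline
$a$ & $m_a(1)$ & $\gamma_a$ & $\nu_a$ & $M_{ag}(2)$ & $M_{aq}(2)$ & $m_a(2)$\\
\hline\hline
$g$ & 0.7475 & 5.064 & 0.341 & 2.634 & $-0.277$ & 0.778\\
\hline
$q$ & 1.2098 & 2.231 & 0.806 & $-0.289$ & 1.323 & 1.999\\
\hline
\end{tabular}
\caption{Constants of the cascade. The means are $m_a(1)=9/(\sqrt\pi\,a^{(e)}_a)$, with $a^{(e)}_g=6.79311$ and $a^{(e)}_q=4.19719$ from Table~II of Ref.~\cite{ACX}. The $\gamma_a=\sum_b\int z\cK_{ba}\ln(1/z)\,dz$ are the flux constants $26.31$ and $11.595$ of Ref.~\cite{MS}, divided by $C_A^{3/2}$. The conversion rates $\nu_g=\int z\cK_{qg}dz$ and $\nu_q=\int z\cK_{gq}dz$ and the entries of $M(2)$ have smooth periodic integrands after setting $z=\sin^2\varphi$; eight trapezoids give the digits shown. Finally $m(2)=2M(2)^{-1}m(1)$.}
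\label{tab}
\end{table}

To bound $c$, put $\ell_a=\langle\ln\Theta_a\rangle$ and $\delta=\ell_q-\ell_g$. The derivative of Eq.~(\ref{eq:rec}) at $n=0$ reads
\begin{equation}\label{eq:minus}
c=\tfrac12\gamma_g-\nu_g\delta\;,\qquad m_q(-1)=\tfrac12\gamma_q+\nu_q\delta\;.
\end{equation}
The function $y\ln y$ lies above its cubic Taylor polynomial at $y=1$, so $\ln y\ge-\frac1{3y}-\frac12+y-\frac{y^2}6$. We insert $y=\Theta_a/m_a(1)$ and use $m_a(2)<1.4\,m_a(1)^2$. Together with Jensen's inequality this gives
\begin{equation}\label{eq:log}
\tfrac4{15}-\tfrac13m_a(1)\,m_a(-1)\le\ell_a-\ln m_a(1)\le0\;.
\end{equation}
Combining Eqs.~(\ref{eq:minus}) and (\ref{eq:log}), we find $0.298-0.325\,\delta\le\delta\le0.846-0.085\,\delta$. Hence $0.22\le\delta\le0.79$ and $2.26\le c\le2.46$.

We also need
\begin{equation}\label{eq:log2}
\ell_a+\tfrac12\ln(\rho_ac)\ge-0.19\;.
\end{equation}
For $a=g$ this follows from Eq.~(\ref{eq:log}) and the range of $c$. For $a=q$ it follows from the gluon case if $\delta\ge\ln\frac32$. Otherwise $m_q(-1)<1.45$ and $\rho_qc>1$, and Eq.~(\ref{eq:log}) bounds the left side below by $-0.13$.

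\medskip
\textit{Upper bound on the deposited energy}~--- Fix $t$ and write $D_b(z)=zF_b(t/\sqrt z)$. The definition of $c$ gives
\begin{equation}\label{eq:id}
\int_0^\infty z^{-3/2}D_g(z)\,dz=2\int_0^\infty F_g(t/w)\,dw=2ct\;.
\end{equation}
By the symmetries of the kernels, Eq.~(\ref{eq:back}) becomes
\begin{align}
F_g'&=\int_0^{1/2}dz\,\Big\{\cK_{gg}\left[D_g(z)+D_g(\zb)-F_g\right]+\cK_{qg}\left[D_q(z)+D_q(\zb)-F_g\right]\Big\}\;,\label{eq:Fg}\\
F_q'&=\int_0^1dz\,\cK_{gq}\left[D_g(z)+D_q(\zb)-F_q\right]\;.\label{eq:Fq}
\end{align}
The ratios $F_a/(\rho_at^2)$ tend to $c$ at small $t$ and to zero at large $t$. Suppose that their supremum $R$ over $a$ and $t$ exceeds $c$. It is then attained at some $(a,t)$. There $F_a'=2\rho_aRt$, and $D_b(z)\le(\rho_b/\rho_a)F_a(t)$ for all $b$ and $z$. We show that $F_a'\le2\rho_act$ at this point, which is a contradiction.

If $a=g$, the second bracket in Eq.~(\ref{eq:Fg}) is negative because $2\rho_q<1$. The first is at most $\min[D_g(z),D_g(\zb)]$. Moreover $(1-z\zb)^{5/2}\le1-2z\zb\le z^{3/2}+\zb^{3/2}$, which means $\cK_{gg}\le z^{-3/2}+\zb^{-3/2}$. Hence $F_g'\le\int_0^1z^{-3/2}D_g\,dz\le2ct$.

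If $a=q$, Eq.~(\ref{eq:Fq}) gives $F_q'\le\int_0^1z\cK_{gq}F_g(t/\sqrt z)\,dz$. The last factor decreases with $z$. In view of Eq.~(\ref{eq:id}), it suffices that $\int_0^yz\cK_{gq}dz\le2\rho_q\sqrt y$ for all $y\le1$. For $z\le6/7$ the square root in $\cK_{gq}$ is at most $1+z$, and $\frac12(1+\zb^2)(1+z)=1-\frac12z^2\zb\le1$. This settles $y\le6/7$. For larger $y$ the integral is at most $\nu_q<2\rho_q\sqrt{6/7}\simeq0.823$.

\medskip
\textit{Lower bound on the deposited energy}~--- Both species have $z\cK_{ga}\ge\rho_a\zb/\sqrt z$. In Eq.~(\ref{eq:back}) the integrand with $b=a$ is non-negative. We may therefore replace $z\cK_{gg}$ by this minorant and drop the term with $\cK_{qq}$. Dropping also the gain term with $\cK_{qg}$, we obtain
\begin{equation}\label{eq:ode}
F_a'+\Lambda_aF_a\ge2\rho_a\sigma(t)\;,\qquad\sigma(t)=\int_0^1(1-w^2)F_g(t/w)\,dw\;,
\end{equation}
with $\Lambda_g=1.7>\frac43+\nu_g$ and $\Lambda_q=0.81>\nu_q$.

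By Eq.~(\ref{eq:id}) and the upper bound just proved,
\[
\sigma=ct-\int_0^\infty\min(w^2,1)F_g(t/w)\,dw\ge ct(1-2t)\;.
\]
Next, $y\int_y^1(1-w^2)dw$ is largest on $[0,1]$ at $y=(\sqrt3-1)/2$, where it is below $0.1161$. Averaging over $y=t/\Theta_g$ gives $\sigma\ge\frac23-0.1161\,m_g(1)/t\ge\frac23-0.087/t$. For $t\ge\frac14$ this exceeds $2.5\,t/(1+4t)$. Thus $\sigma\ge ct\,\phi(t)$, where $\phi=1-2t$ for $t\le\frac14$ and $\phi=1/(1+4t)$ beyond.

Let $G_a$ be the left side of Eq.~(\ref{eq:Fa}). It satisfies $G_a'+\Lambda_aG_a=2\rho_act\,P_a(1+\beta_at)^{-7/2}$, with
\[
P_g=1+0.55\,t+1.02\,t^2\;,\qquad P_q=1+0.155\,t+0.405\,t^2\;.
\]
We claim that $P_a\le\phi\,(1+\beta_at)^{7/2}$. Equality holds at $t=0$. At $t=\frac14$ the claim reads $1.202<1.252$ for gluons and $1.065<1.091$ for quarks. In between, the left side is convex and the right side is concave. For $t>\frac14$, consider $(1+\beta_at)^{7/2}-(1+4t)P_a$, which vanishes at zero and is positive at $\frac14$. It stays positive because its second derivative, $12.6(1+1.2t)^{3/2}-6.44-24.48\,t$ or $8.75(1+t)^{3/2}-2.05-9.72\,t$, is positive for $t\ge0$.

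By Eq.~(\ref{eq:ode}), $e^{\Lambda_at}(F_a-G_a)$ is then non-decreasing. It starts at zero, which completes the proof of Eq.~(\ref{eq:Fa}). Finally, $F/x^2$ is the average of $F_a(t/\sqrt p)\,p/(\rho_act^2)$ with weight $\rho_a\,dN_a/\cN$. Equation~(\ref{eq:F}) follows from the convexity of $(1+y)^{-5/2}$.

\medskip
\textit{The limiting attractor}~--- For vanishing initial data, Eq.~(\ref{eq:sys}) is equivalent to $u=\Phi[u]$, where
\begin{equation}\label{eq:Phi}
\Phi[u](x)=\frac15\int_0^xdx'\left[\frac{16}{15}\int_0^{x'}u^{2/3}dF\right]^{-3/8}\;.
\end{equation}
On an interval $(0,x_1]$, take the continuous functions for which $\ln(u/x^{1/5})$ is bounded. They form a complete space with Thompson's metric $\sup|\ln(u_1/u_2)|$~\cite{Th}. The map $\Phi$ reverses order and obeys $\Phi[ku]=k^{-1/4}\Phi[u]$. It preserves the space, since $F\simeq x^2$ at small $x$. It is therefore a contraction with ratio $1/4$, and has a unique fixed point there.

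Now take any solution with non-negative initial data $(x_i,u_i,Y_i)$. As $Y$ increases, $u(x)$ is concave, so $u(x')\ge u(x)(x'-x_i)/(x-x_i)$ for $x_i\le x'\le x$. Equation~(\ref{eq:small}) gives $F'\ge{\rm const}\cdot x$ at small $x$, and there
\begin{equation}\label{eq:apriori}
{\rm const}\cdot u^{2/3}(x-x_i)^2\le Y\le Y_i+u^{2/3}x^2\;.
\end{equation}
Inserted in Eq.~(\ref{eq:sys}), the first inequality gives $u^{5/4}\le u_i^{5/4}+{\rm const}\,(x-x_i)^{1/4}$. For vanishing data the second gives $u^{5/4}\ge(15/16)^{3/8}x^{1/4}$. Every solution with vanishing data thus lies in the space above, which proves uniqueness.

If the data tend to zero, the concave functions $u$ are locally uniformly bounded, and every sequence of them has a locally uniformly convergent subsequence. The limit vanishes at $x=0$ by the same bound. It is positive elsewhere, since $u\ge(x-x_i)/v(Y_i+u^{2/3}x^2)$. It therefore solves Eq.~(\ref{eq:sys}) and equals the fixed point.

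\medskip
\textit{Bounds on the evolution}~--- Fix $u_1$, and let $k$ be the supremum of $x(u)/u^5$ on $(0,u_1]$, which we have just shown to be finite. Put $Z=16Y/15$. Jensen's inequality with the measure $5w^4dw/u^5$ gives
\begin{equation}
\Big(\frac{x(u)}{u^5}\Big)^{8/3}\le\frac5{u^5}\int_0^uZ(w)\,w^{-20/3}dw
=\frac{16}{17u^5}\int_0^u\left(w^{-5}-w^{2/3}u^{-17/3}\right)dF(x(w))\;.
\end{equation}
The weight in the last integral decreases with $w$ and vanishes at $w=u$. After an integration by parts we may thus insert $F\le k^2w^{10}$, for which the right side equals $k^2$. Hence $k^{8/3}\le k^2$, so $k\le1$ and $u\ge x^{1/5}$.

Together with $F\le x^2$ this implies $u^{2/3}\ge F^{1/15}$, and so $Y\ge\frac{15}{16}F^{16/15}$. Then
\begin{equation}
\frac{du}{dx}\le\frac15F^{-2/5}\le\frac15x^{-4/5}(1+Bx)\;,
\end{equation}
whose integral is the upper bound in Eq.~(\ref{eq:time}). The iterates $\Phi^n[x^{1/5}]$ lie alternately below and above $u$, with logarithmic error at most $4^{-n}\ln(1+Bx/6)$. Markov's inequality $1-F\le\bar X/x$ gives $u^{2/3}(1-F)=O(x^{-1/5})$. So $p_L/e\to1/3$ at a rate controlled by $B$ and $\bar X$.

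Averaging Eq.~(\ref{eq:time}), raised to the power $1/3$, gives the bounds on $K_\infty$ in Eq.~(\ref{eq:K}), because $x^{2/15}(1+Bx/6)^{2/3}$ is concave. For the numerical lower bound write $X=\sqrt{p/(\rho_aQ)}\,\sqrt{\rho_ac}\,\Theta_a$, with $(a,p)$ weighted by energy. Since $\langle\rho_aQ/p\rangle=1$, Jensen's inequality and Eq.~(\ref{eq:log2}) give $\langle\ln X\rangle\ge-0.19$. Hence $\langle X^{2/15}\rangle\ge e^{-0.38/15}>0.97$.

For a narrow spectrum with quark energy fraction $y$, put $\bar m=0.7475+0.4623\,y$. Then
\[
\bar X=\bar m\sqrt{c\,(1-5y/9)}\le1.32\;,\qquad B\bar X=\bar m\,\frac{1.2(1-y)+4y/9}{1-5y/9}\le1.22\;,
\]
and $K_\infty<1.18$. At $y=0$ one has $\bar X\le1.18$ and $B\bar X\le0.90$, so $K_\infty<1.13$.

\medskip
\textit{Soft baryon number}~--- The equation of state gives $\Delta n_f=\mu_fT^2+\mu_f^3/\pi^2$. With $\chi_f=T^2+3\mu_f^2/\pi^2$ one has $Tm_D^2=4\pi\alpha_s(T^3+\frac16\sum_fT\chi_f)$. At fixed $\Delta n_f$, $d\mu_f/dT=-2\mu_fT/\chi_f$, and therefore
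\begin{equation}
\frac{d(T\chi_f)}{dT}=3T^2\,\frac{1+3y_f^2}{1+3y_f}>0\;,\qquad y_f=\frac{\mu_f^2}{\pi^2T^2}\;.
\end{equation}
The energy density also increases with $T$ at fixed $\Delta n_f$. By scale invariance $v^2\propto\tau Tm_D^2$ depends only on $\tau^{4/3}e_s$ and $\tau\Delta n_f$, so $v$ is an increasing function of $Y$. Thus $v(Y_0)\,u\le x\le v(Y_\infty)\,u$. Inserting this in $Y_\infty-Y_0=\langle u(X)^{2/3}\rangle$ proves Eq.~(\ref{eq:soft}).

\medskip
\textit{Approach to the attractor}~--- For $x\ll1$ we set $F=x^2$ and linearize Eq.~(\ref{eq:sys}) with $x=u^5(1+b_1u^r)$ and $Z=u^{32/3}(1+b_2u^r)$. This gives $(5+r)b_1=\frac{15}8b_2$ and $(\frac{32}3+r)b_2=\frac{32}{15}(10+r)b_1$, so that $3r^2+35r+40=0$. The slower mode decays as $\tau^{-\zeta}$, with $\zeta=(35-\sqrt{745})/12\simeq0.64$. The bath first equilibrates when $\alpha_s^2T\tau\sim1$, that is at $\tau/\tau_*\sim(T_*/Q)^{1/4}$. A deviation of order one at that time leads to the estimate $(T_*/Q)^{\zeta/4}$ quoted in the main text.

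\begin{thebibliography}{99}
\bibitem{ST} S.~Schlichting and D.~Teaney, Ann. Rev. Nucl. Part. Sci. \textbf{69}, 447 (2019), arXiv:1908.02113.
\bibitem{AMY} P.~B.~Arnold, G.~D.~Moore, and L.~G.~Yaffe, JHEP \textbf{01}, 030 (2003), hep-ph/0209353.
\bibitem{KZ} A.~Kurkela and Y.~Zhu, Phys. Rev. Lett. \textbf{115}, 182301 (2015), arXiv:1506.06647.
\bibitem{KM} A.~Kurkela and A.~Mazeliauskas, Phys. Rev. D \textbf{99}, 054018 (2019), arXiv:1811.03068.
\bibitem{DS} X.~Du and S.~Schlichting, Phys. Rev. Lett. \textbf{127}, 122301 (2021), arXiv:2012.09068.
\bibitem{GMS} G.~Giacalone, A.~Mazeliauskas, and S.~Schlichting, Phys. Rev. Lett. \textbf{123}, 262301 (2019), arXiv:1908.02866.
\bibitem{BMSS} R.~Baier, A.~H.~Mueller, D.~Schiff, and D.~T.~Son, Phys. Lett. B \textbf{502}, 51 (2001), hep-ph/0009237.
\bibitem{BMSS2} R.~Baier, A.~H.~Mueller, D.~Schiff, and D.~T.~Son, Phys. Lett. B \textbf{539}, 46 (2002), hep-ph/0204211.
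\bibitem{BIM} J.-P.~Blaizot, E.~Iancu, and Y.~Mehtar-Tani, Phys. Rev. Lett. \textbf{111}, 052001 (2013), arXiv:1301.6102.
\bibitem{BM} F.~G.~Ben and M.~V.~T.~Machado, arXiv:2103.04135.
\bibitem{KL} A.~Kurkela and E.~Lu, Phys. Rev. Lett. \textbf{113}, 182301 (2014), arXiv:1405.6318.
\bibitem{BKLLP} K.~Boguslavski, A.~Kurkela, T.~Lappi, F.~Lindenbauer, and J.~Peuron, arXiv:2312.11252.
\bibitem{BDSW} S.~Barrera Cabodevila, X.~Du, C.~A.~Salgado, and B.~Wu, arXiv:2503.24291.
\bibitem{ACX} P.~Arnold, S.~Cantrell, and W.~Xiao, Phys. Rev. D \textbf{81}, 045017 (2010), arXiv:0912.3862.
\bibitem{MS} Y.~Mehtar-Tani and S.~Schlichting, JHEP \textbf{09}, 144 (2018), arXiv:1807.06181.
\bibitem{KMo} A.~Kurkela and G.~D.~Moore, JHEP \textbf{11}, 120 (2011), arXiv:1108.4684.
\bibitem{AIR} P.~Arnold, S.~Iqbal, and T.~Rase, JHEP \textbf{05}, 004 (2019), arXiv:1810.06578.
\bibitem{BY} J.~Bertoin and M.~Yor, Probab. Surveys \textbf{2}, 191 (2005).
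\bibitem{Th} A.~C.~Thompson, Proc. Amer. Math. Soc. \textbf{14}, 438 (1963).
\end{thebibliography}

\end{document}
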